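# Renegotiation-proof risk sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A risk-neutral principal and a risk-averse agent can revise their contract until negotiations break down at random. The agent privately knows which of two distributions governs the outcome, as in insurance under adverse selection or in agency after effort is sunk. We determine the principal's lowest equilibrium payoff as the breakdown probability vanishes. It is the better of two options: keeping the current contract, and replacing it with full insurance that both types accept. Up to ties, this gives an exact test for renegotiation-proofness. It also shows that the Coase conjecture for contract negotiation, which holds under private values, fails for risk sharing at every interior prior. When effort costs are small, unlimited renegotiation requires half as much shirking as a single round does.

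## 1 Introduction

We determine which risk-sharing contracts survive when an uninformed principal can keep proposing changes to a privately informed agent. Theorem 1 shows that, as negotiation frictions vanish, only two of the principal's options constrain equilibrium play. She can leave the contract alone, or she can fully insure the agent on terms that both of his types accept. A risky contract is therefore renegotiation-proof if it is cheaper than this full-insurance offer, and it is not if it is more expensive.

Our game follows the protocol of Strulovici (2017). In each round the principal offers a menu, and the agent either picks an item or keeps the current contract. Negotiations then break down with probability $\eta$, in which case the last accepted contract is implemented. Strulovici shows that, with two types and *private values*, all equilibria converge to one efficient outcome as $\eta\to0$. His theorem does not cover risk sharing, where the agent's type affects the principal's costs. Yet risk sharing is a leading application of renegotiation. It includes the monopoly insurer of Stiglitz (1977) and the agency problem of Fudenberg and Tirole (1990), whose analysis rests on the principal making one final offer. We ask what happens in these problems when no offer is final.

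That the principal can secure the better of her two options follows from an undercutting argument. The converse takes two steps. First, we hold her to the cost of the best pooling contract. After a deviation, the agent expects an offer that screens out part of one type and improves the insurance of everyone else. This expectation makes further screening unprofitable. Because full insurance is efficient for both types, the construction works however close the principal is to certainty, so it does not unravel.

Second, we show that every offer that would beat both options can be improved upon, for both types, by an equilibrium that leaves the principal no gain. The agent rejects such an offer and waits one round for the improvement.

The result has two consequences. The first is that the Coase conjecture for contract negotiation fails. At every interior prior a continuum of inefficient outcomes persists as $\eta\to0$, and for an open set of states no equilibrium is nearly efficient. The second concerns moral hazard. Fudenberg and Tirole show that renegotiation forces the agent to shirk with positive probability, and one might expect more rounds to make matters worse. We show that, for small effort costs, they cut the least attainable probability of shirking in half.

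**Related Literature:** The paper relates to three lines of work. The first provides foundations for renegotiation-proofness. Strulovici (2017) and Maestri (2017) obtain efficiency under private values. The closest work on common values is Gretschko and Wambach (2017). They study a game with no friction at all, define renegotiation-proof states, and support them in equilibrium. They find that inefficient and pooling states can be renegotiation-proof in Rothschild–Stiglitz environments. The possibility of inefficiency is thus due to them. We show that it survives the friction that delivers uniqueness under private values, and we find the exact limiting constraint that *all* equilibria must satisfy. Attar, Bozzoli and Strausz (2026) restore the second best in the Fudenberg–Tirole model by using mechanisms with private communication. We keep ordinary menus.

The second line studies Coasian bargaining. The contrast between private values and risk sharing resembles that between the gap case of Gul, Sonnenschein and Wilson (1986) and the no-gap case of Ausubel and Deneckere (1989). Our condition for efficiency is the counterpart of the one in Deneckere and Liang (2006). Gerardi, Maestri and Monzón (2022) study stationary equilibria for a divisible good with interdependent values, where trades cannot be undone. Rewarding a player for rejecting a deviating offer is a familiar device in bargaining (e.g., Avery and Zemsky, 1994).

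The third line supplies tools. Like Doval and Skreta (2024), we describe an offer by the posteriors it induces and the equilibrium payoffs attached to them. Offers that split the belief between certainty of one type and a lower belief appear there and in Hart and Tirole (1988). Our existence argument combines ideas from Abreu, Pearce and Stacchetti (1990), Simon and Zame (1990), and Bester and Strausz (2001).

**Organization.** Section 2 presents the model and Section 3 the results. Section 4 studies an auxiliary pooling program, which Section 5 uses to prove Theorem 1. Section 6 concludes. The Appendix contains the remaining proofs.

## 2 Model

**Primitives:** A principal (she) and an agent (he) contract on an outcome $i\in\{1,\dots,n\}$. The agent privately knows his type $\theta\in\{L,H\}$, and the outcome is drawn from $p_\theta$. Both distributions have full support, and $p_L\ne p_H$. The principal assigns probability $\mu$ to $H$.

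A contract sets the agent's consumption after each outcome. We identify it with the vector $x$ of utility levels it delivers. The inverse $h$ of the agent's utility function is defined on an open interval $I$ and is twice continuously differentiable, with $h'>0$ and $h''>0$. Type $\theta$'s utility and the principal's cost of serving him are
$$u_\theta(x)=\sum_i p_{\theta i}x_i,\qquad c_\theta(x)=\sum_i p_{\theta i}h(x_i).$$
The principal is the residual claimant, so she minimizes $c(x,\mu)=(1-\mu)c_L(x)+\mu c_H(x)$. Let $\bar u(x)=\max_\theta u_\theta(x)$. A contract is *flat* if it delivers the same utility after every outcome. By Jensen's inequality $c_\theta(x)\ge h(u_\theta(x))$, with equality only for flat contracts.

Feasible contracts form the compact set
$$X=\{x\in[\underline x,\bar x]^n:\bar u(x)\le\bar a\},\qquad \underline x<\bar a<\bar x,\quad [\underline x,\bar x]\subset I.$$

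**Timing:** Each round begins with a contract in force and a public signal, uniform on $[0,1]$. The principal offers a *menu*: a finite list of feasible contracts, possibly with repetitions, whose item $0$ is the contract in force. The agent publicly chooses an item, which becomes the contract in force. With probability $\eta\in(0,1)$ negotiations end and this contract is implemented. Otherwise a new round begins. There is no discounting.

**Solution concept:** We study perfect Bayesian equilibria (PBE). The principal and both types optimize after every history. The belief changes only with the agent's choices, and it follows Bayes' rule after any choice that has positive probability. A *state* $s=(x,\mu)$ lists the contract in force and the belief. A PBE from $s$ yields a *triple* $(U_L,U_H,K)$, consisting of the two types' utilities and the principal's expected cost.

**Slack bounds:** We want the bounds defining $X$ not to bind. Take $\mu\in(0,1)$ and label the types so that $u_L(x)\ge u_H(x)$. The *bounds are slack* at $(x,\mu)$ if:

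- **(S1)** For all $a\in[u_L(x),\bar a]$ and $\mu'\in[0,\mu]$, the problem $\min\{c(x',\mu'):x'\in I^n,\ u_L(x')=a\}$ has a solution in $X$.
- **(S2)** For $a=\bar a$ and $\mu'=\mu$, its value is at least $h(u_L(x))$.

Suppose $I=\mathbb R$ and consumption is bounded below, as with logarithmic utility. Then both conditions hold at any given state once $\bar a$, and then $[\underline x,\bar x]$, are large enough.

### 2.1 A recursive description of equilibria

Let $W_0(x,\mu)$ be the set of triples with
$$u_\theta(x)\le U_\theta\le\bar a\ \text{ for both }\theta,\qquad (1-\mu)h(U_L)+\mu h(U_H)\le K\le h(\bar x).$$
A *payoff correspondence* is a correspondence $W\subset W_0$ with closed graph and nonempty convex values.

Fix a menu $(x^0,\dots,x^J)$ and a belief $\mu$. A *$W$-response* consists of choice probabilities for each type, posteriors $\mu^j$ that respect Bayes' rule, and triples $w^j\in W(x^j,\mu^j)$. Each type must choose only items that maximize $\eta u_\theta(x^j)+(1-\eta)w^j_\theta$. The triple of the response lists these two maxima and the expectation of $\eta c(x^j,\mu^j)+(1-\eta)w^j_K$. By Jensen's inequality, it lies in $W_0(x^0,\mu)$. If $\alpha$ and $\beta$ are the highest values of $u_L$ and $u_H$ on the menu, the same inequality shows that every response costs at least
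$$(1-\mu)h(\alpha)+\mu h(\beta).\tag{1}$$

Let $F_W(s)$ be the infimum, over the menus available at $s$, of the highest cost of a $W$-response. Let $\mathcal B(W)(s)$ be the convex hull of the triples of all $W$-responses at $s$ that cost at most $F_W(s)$. Set $W_{k+1}=\mathcal B(W_k)$.

**Lemma 1.** *Fix $\eta$.*

1. *For every payoff correspondence $W$, each menu has a $W$-response of highest cost, $\mathcal B(W)$ is a payoff correspondence, and $\mathcal B(W)(s)$ contains a triple with cost $F_W(s)$.*
2. *The sequence $W_k$ decreases to a payoff correspondence $W^*=\mathcal B(W^*)$, and $F_{W_k}$ decreases to $F\equiv F_{W^*}$.*
3. *Every triple in $W^*(s)$ arises in a PBE from $s$. If $c(x,\mu)\le F(x,\mu)$, there is a PBE from $(x,\mu)$ in which $x$ is never replaced.*
4. *At a contract $x$ and a belief concentrated on $\theta$, $W^*$ contains the triple in which $\theta$ gets $u_\theta(x)$, the other type gets $\bar u(x)$, and the cost is $h(u_\theta(x))$.*

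Part 4 tells us how to treat an item that nobody should choose. The principal attributes it to the type who values it less, and each type then gets exactly his own utility from that item. We use this convention for all items that a construction does not mention.

## 3 Main result

At $(x,\mu)$ the principal can stop making offers, at cost $c(x,\mu)$. She can also offer the flat contract at utility $\bar u(x)$, which costs $h(\bar u(x))$ if accepted. Let
$$\Phi(x,\mu)=\min\{c(x,\mu),\,h(\bar u(x))\},$$
and let $\bar K_\eta(x,\mu)$ be the supremum of her cost over all PBE.

**Theorem 1.** *Suppose the bounds are slack at $(x,\mu)$. For every $\eta$ a PBE exists and $\bar K_\eta(x,\mu)\le\Phi(x,\mu)$. Moreover,*
$$\lim_{\eta\to0}\bar K_\eta(x,\mu)=\Phi(x,\mu).$$
*If $c(x,\mu)<h(\bar u(x))$, then $\bar K_\eta(x,\mu)=c(x,\mu)$ for all small $\eta$.*

Call $x$ *renegotiation-proof at $\mu$* if it is never replaced in some PBE from $(x,\mu)$.

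**Corollary 1.** *Suppose the bounds are slack at $(x,\mu)$. If $c(x,\mu)<h(\bar u(x))$, then $x$ is renegotiation-proof at $\mu$ for all small $\eta$. If $c(x,\mu)>h(\bar u(x))$, it is renegotiation-proof for no $\eta$.*

A contract can pass this test even though another pooling contract is better for the principal and at least as good for both types. Among all possible improvements, only full insurance matters.

To discuss efficiency, let $\Lambda=K-(1-\mu)h(U_L)-\mu h(U_H)\ge0$ be the cost of the risk that the agent ends up bearing.

**Corollary 2.** *Suppose the bounds are slack at $(x,\mu)$ and $u_L(x)>u_H(x)$.*

1. *There is $K_0<\Phi(x,\mu)$ such that, for each $T\in[K_0,\Phi(x,\mu))$, a fixed triple with cost $T$ and $\Lambda>0$ arises in a PBE for all small $\eta$.*
2. *There is a sequence of PBE with $\eta\to0$ and $\Lambda\to0$ if and only if $h(\bar u(x))\le c(x,\mu)$.*

**Moral hazard:** Suppose that after signing, and before renegotiating, the agent secretly works (type $L$) at utility cost $d$, or shirks (type $H$). He randomizes only if $U_L-U_H=d$. Fix the worker's gross utility $a\in(\underline x,\bar a)$. Let $x_d$ be the second-best contract, which minimizes $c_L(x)$ subject to $u_L(x)=a$ and $u_H(x)\le a-d$. Write $\gamma(d)=c_L(x_d)$.

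With one round of renegotiation, the principal must not gain by raising the shirker's flat wage in order to reduce the worker's risk. This is the constraint of Fudenberg and Tirole (1990). It requires the odds of shirking, $\mu/(1-\mu)$, to be at least
$$z_1(d)=\gamma'(d)/h'(a-d).$$
Let $z_\infty(d)$ be the infimum of the odds at which, for all small $\eta$, some initial contract has a PBE with $(U_L,U_H)=(a,a-d)$.

**Corollary 3.** *For all small $d>0$,*
$$\frac{\gamma(d)-h(a)}{h(a)-h(a-d)}\le z_\infty(d)\le\frac{\gamma(d)-h(a)}{h(a)-c_H(x_d)}.$$
*Consequently, $z_\infty(d)/z_1(d)\to1/2$ as $d\to0$.*

A single round compares the *marginal* cost of the worker's risk with the marginal rent of the shirker. Unlimited renegotiation compares the *totals*. The cost of a small risk is quadratic, which accounts for the factor of two.

## 4 Auxiliary program: the cheapest pooling contract

Fix a state $(x_0,\mu_0)$ at which the bounds are slack, and let $a_0=u_L(x_0)\ge u_H(x_0)$. In this section and in Section 5.2–5.3, we write beliefs as odds $z=\mu/(1-\mu)$ and multiply all costs, including $F$ and $\Phi$, by $1+z$. A contract then costs $C(x,z)=c_L(x)+zc_H(x)$. Let $z_0$ be the initial odds. For $a\in[a_0,\bar a]$ and $z\in[0,z_0]$, define
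$$P(a,z)=\min\{C(x,z):u_L(x)=a\}.\tag{POOL}$$
Let $y(a,z)\in X$ be the solution and let $b(a,z)=u_H(y(a,z))$. Subscripts $z$ denote partial derivatives in the odds.

**Lemma 2.** *There are constants $m>0$ and $A\ge\max_{[\underline x,\bar x]}h'$ such that:*

1. *$P$ is continuous and increasing in $a$, $P_z=c_H(y)$, and $P_{zz}\le-m$.*
2. *$b$ is continuous, $b(a,0)=a$, and $-A\le b_z<0$. Also $h(b)\le P_z$, with equality only at $z=0$.*
3. *If $x\in X$ and $u_L(x)=a$, then $C(x,z)\ge P(a,z)+m\,(u_H(x)-b(a,z))^2$.*

### 4.1 Splits

Take a state $(x,z)$ and $\zeta\in[0,z]$. In the *$(a,\zeta)$-split*, the principal offers $y(a,\zeta)$ and the flat contract at $b(a,\zeta)$. Type $L$ takes the former. Type $H$, who is indifferent, mixes so that the odds after $y(a,\zeta)$ are $\zeta$. No further offers are made. The split is *acceptable at $x$* if $a\ge u_L(x)$ and $b(a,\zeta)\ge u_H(x)$. It gives the types $a$ and $b(a,\zeta)$, and it costs
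$$\Gamma(a,\zeta,z)=P(a,\zeta)+(z-\zeta)\,h(b(a,\zeta)).$$
Let $S(\zeta,z)$ be the slope of the chord of $P(a,\cdot)$ over $[\zeta,z]$, with $S(\zeta,\zeta)=P_z(a,\zeta)$. Then
$$\Gamma(a,\zeta,z)-P(a,z)=(z-\zeta)\big[h(b(a,\zeta))-S(\zeta,z)\big].\tag{2}$$
The split *breaks even at $z$* if it costs $P(a,z)$.

**Lemma 3.** *Fix $a$ and $z>0$. There are $\zeta^*\in(0,z)$ and, for each $\zeta\in[0,\zeta^*]$, odds $Z(\zeta)\in[\zeta,z]$ at which the $(a,\zeta)$-split breaks even. They satisfy $Z(0)=0$, $Z(\zeta^*)=z$, and*
$$h(b(a,\zeta))\ge P_z(a,Z(\zeta))+\tfrac m2\,(Z(\zeta)-\zeta).\tag{3}$$

Inequality (3) drives the construction. If type $H$ expects a break-even split, then buying him out with a flat contract costs more than leaving him in the pool.

### 4.2 Improving on an offer

For $(\alpha,\beta)\in[a_0,\bar a]\times[\underline x,\bar a]$, define
$$R(\alpha,\beta)=\max_{z'\in[0,z_0]}\big\{P(\alpha,z')+(z_0-z')h(\beta)\big\}.$$
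This is the cost of pooling optimally at odds $z'$ and paying $\beta$ to the remaining $H$ types, when $z'$ is chosen against the principal. The function $R$ is continuous and nondecreasing. Since $P(\alpha,\cdot)$ is concave with $P_z(\alpha,0)=h(\alpha)$, we have
$$R(\alpha,\beta)=h(\alpha)+z_0h(\beta)\ \text{ if }\beta\ge\alpha,\qquad R(\alpha,\beta)\le(1+z_0)h(\alpha)\ \text{ if }\beta\le\alpha.\tag{4}$$
Since $C(x,z_0)=C(x,z')+(z_0-z')c_H(x)$, we also have
$$R(u_L(x),u_H(x))\le C(x,z_0).\tag{5}$$

**Lemma 4.**

1. *If $\beta<\alpha$, there is $\zeta\in(0,z_0)$ with $b(\alpha,\zeta)\ge\beta$ and $\Gamma(\alpha,\zeta,z_0)<R(\alpha,\beta)$.*
2. *Let $T<(1+z_0)h(a_0)$. There is $\kappa>0$ such that, whenever $R(\alpha,\beta)<T+\kappa$, some split costs exactly $T$ at odds $z_0$ and gives the types at least $\alpha+\kappa$ and $\beta+\kappa$.*

## 5 Proof of Theorem 1: key steps

Existence follows from Lemma 1. Section 5.1 proves the upper bound. Sections 5.2 and 5.3 construct equilibria that approach it.

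### 5.1 $\Phi$ bounds the principal's cost

**Proposition 1.** *If $\bar u(x)<\bar a$, then every PBE from $(x,\mu)$ has $K\le\min\{c(x,\mu),h(\bar u(x))\}$.*

*Proof.* Making no offers costs $c(x,\mu)$. For the other bound, fix $x$. Let $\hat u$ be the supremum, over all beliefs and all PBE from $x$, of the lowest utility among the types that have positive probability. Let $v_0=\eta\bar u(x)+(1-\eta)\hat u<\bar a$.

Suppose the principal offers only the flat contract at some $v\in(v_0,\bar a]$. Accepting it guarantees the agent $v$. If it were rejected with positive probability, every type in the support of the posterior would satisfy $\eta u_\theta(x)+(1-\eta)U_\theta'\ge v$, where $U'_\theta$ is his continuation utility. All these types would then have $U_\theta'>\hat u$, contradicting the definition of $\hat u$. So the offer is accepted, and the principal can stop there. Hence $K\le h(v_0)$ in every PBE from $x$.

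By Jensen's inequality, $K$ is at least $h$ of the lowest utility among the types that have positive probability. Therefore $\hat u\le v_0$. This gives $\hat u\le\bar u(x)$, and so $v_0\le\bar u(x)$. ∎

The proposition applies at $x_0$. Indeed, $P(\bar a,z_0)<(1+z_0)h(\bar a)$, so (S2) forces $a_0<\bar a$.

### 5.2 Holding the principal to the pooling cost

Let $\mathcal S$ be the set of states $(x,z)$ with $u_L(x)\ge a_0$ and $z\le z_0$. Given a menu at such a state, let $\alpha$ and $\beta$ be the highest values of $u_L$ and $u_H$ on it. Fix an item $x^L$ with $u_L(x^L)=\alpha$, and let $\beta_0=u_H(x^L)\le\beta$. We use two kinds of response.

*Pooling.* If $\beta_0=\beta$, both types choose $x^L$. Any continuation in $W(x^L,z)$ makes this optimal.

*Screening.* If $\beta_0<\beta<\alpha$, take an item $x^H$ with $u_H(x^H)=\beta$, and let the principal attribute it to $H$. By Lemma 1.4, it is then worth $\beta$ to $H$ and at most $\alpha$ to $L$, and it costs at least $h(\beta)$. Type $L$ chooses $x^L$. Type $H$ mixes between $x^L$ and $x^H$ so that the odds after $x^L$ are $z'\in[0,z]$. Let the continuation be $w\in W(x^L,z')$ with $w_L=\alpha$, and write $V=\eta\beta_0+(1-\eta)w_H$. This is a response provided that
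$$V\ge\beta\ \text{ if }z'>0,\qquad V\le\beta\ \text{ if }z'<z.\tag{6}$$
Its cost is at least
$$(z-z')h(\beta)+\eta\,C(x^L,z')+(1-\eta)w_K.\tag{7}$$

Let $\eta_0=\min\{1/2,\ m/(2A^2),\ 2m^2/A^2\}$.

**Proposition 2.** *Let $\eta\le\eta_0$ and $(x,z)\in\mathcal S$. Every menu has a $W^*$-response that costs at least $P(\alpha,z)$, so $F(x,z)\ge P(u_L(x),z)$. Every acceptable split is a $W^*$-response, and its triple lies in $W^*(x,z)$ if it costs at most $F(x,z)$.*

*Proof.* Consider two properties of a payoff correspondence $W\supset W^*$, each required at every $(x,z)\in\mathcal S$:

- **(H1)** $W(x,z)$ contains the triple of every acceptable split that costs at most $P(u_L(x),z)$.
- **(H2)** $W(x,z)$ contains a triple that costs at least $P(u_L(x),z)$.

Both hold for $W_0$. For (H2), use the triple from keeping $x$ forever.

*We claim that, under (H1) and (H2), every menu has a $W$-response that costs at least $P(\alpha,z)$.*

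If $z=0$ or $\beta\ge\alpha$, then by (1) every response costs at least $(1+z)h(\alpha)\ge P(\alpha,z)$. If $\beta_0=\beta$, pool on $x^L$ and use (H2).

Suppose then that $z>0$ and $\beta_0<\beta<\alpha$. Apply Lemma 3 with $a=\alpha$. Let $V(\zeta)=\eta\beta_0+(1-\eta)b(\alpha,\zeta)$, which is continuous and decreasing. Choose $\zeta$ as follows:

- if $V(0)\le\beta$, take $\zeta=0$;
- if $V(\zeta^*)\ge\beta$, take $\zeta=\zeta^*$;
- otherwise, take $\zeta\in(0,\zeta^*)$ with $V(\zeta)=\beta$.

Set $z'=Z(\zeta)$. Then (6) holds. Also $b(\alpha,\zeta)\ge\beta_0$, because either $\zeta=0$ or $V(\zeta)\ge\beta$. So the $(\alpha,\zeta)$-split is acceptable at $x^L$, and it breaks even at $z'$. By (H1), we can use it as the continuation in a screening response.

Write $D=z-z'$, $e=z'-\zeta$ and $t=|\beta_0-b(\alpha,z')|$. By (7) and Lemma 2.3, the response costs at least
$$D\,h(\beta)+P(\alpha,z')+\eta mt^2.$$
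If $D>0$, then
$$\beta\ge V(\zeta)=b(\alpha,\zeta)-\eta\big(b(\alpha,\zeta)-\beta_0\big),\qquad 0\le b(\alpha,\zeta)-\beta_0\le Ae+t.$$
Together with (3), this gives
$$h(\beta)\ge P_z(\alpha,z')+\tfrac m2e-\eta A(Ae+t).$$
By Lemma 2.1, $P(\alpha,z)\le P(\alpha,z')+DP_z(\alpha,z')-\frac m2D^2$. The cost of the response therefore exceeds $P(\alpha,z)$ by at least
$$De\Big(\frac m2-\eta A^2\Big)+\Big(\frac m2D^2-\eta ADt+\eta mt^2\Big).$$
The first term is nonnegative because $\eta\le m/(2A^2)$. The second is a nonnegative quadratic form because $\eta\le2m^2/A^2$. This proves the claim.

Since $\alpha\ge u_L(x)$, the claim gives $F_W(x,z)\ge P(u_L(x),z)$. Lemma 1.1 then yields (H2) for $\mathcal B(W)$.

Next, keeping $y(a,\zeta)$ forever at odds $\zeta$ has the same triple as the $(a,\zeta)$-split at that state. This triple lies in $W$ by (H1). Using it and Lemma 1.4 as continuations, we see that every acceptable split is a $W$-response. Hence (H1) holds for $\mathcal B(W)$.

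By induction, (H1) and (H2) hold for every $W_k$. By compactness they hold for $W^*$. Applying the argument above to $W^*=\mathcal B(W^*)$ proves the proposition. ∎

### 5.3 Holding the principal to $\Phi$

Proposition 2 lets us choose responses that are more expensive still. In the screening response, we push the odds down to the level that maximizes the expression defining $R$.

**Proposition 3.** *There is a constant $A'$ such that, for all $\eta\le\eta_0$ and $(x,z_0)\in\mathcal S$, every menu has a $W^*$-response that costs at least $R(\alpha,\beta)-A'\eta$.*

The proof is in Appendix C. We now combine it with Lemma 4.

**Proposition 4.** *Suppose $T\le C(x_0,z_0)$ and $T<(1+z_0)h(a_0)$. For all small $\eta$, we have $F(x_0,z_0)\ge T$.*

*Proof.* Take $\kappa$ from Lemma 4.2. Let $\eta\le\eta_0$ satisfy $A'\eta\le\kappa$ and $\eta(\bar x-\underline x)\le\kappa$. Let $\mathcal D$ be the set of triples of the splits that are acceptable at $x_0$ and cost exactly $T$ at odds $z_0$. Clearly $\mathcal D\subset W_0(x_0,z_0)$.

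Suppose that $\mathcal D\subset W_k(x_0,z_0)$, and consider any menu at $(x_0,z_0)$.

If $R(\alpha,\beta)\ge T+\kappa$, Proposition 3 gives a response that costs at least $T$. It is a $W_k$-response because $W^*\subset W_k$.

Otherwise, Lemma 4.2 gives a split with cost $T$ and utilities at least $\alpha+\kappa$ and $\beta+\kappa$. This split is acceptable at $x_0$, so its triple is in $\mathcal D$. Let both types keep $x_0$, and use this triple as the continuation. Waiting one round costs each type at most $\eta(\bar x-\underline x)\le\kappa$, so neither wants another item. This response costs $\eta C(x_0,z_0)+(1-\eta)T\ge T$.

Thus $F_{W_k}(x_0,z_0)\ge T$. By Proposition 2, every triple in $\mathcal D$ comes from a $W_k$-response, and so $\mathcal D\subset W_{k+1}(x_0,z_0)$. Induction and Lemma 1.2 complete the proof. ∎

By Lemma 1, some PBE costs exactly $F(x_0,z_0)$. If $C(x_0,z_0)<(1+z_0)h(a_0)$, apply Proposition 4 with $T=C(x_0,z_0)$. Otherwise, let $T$ increase to $(1+z_0)h(a_0)$. Together with Proposition 1, this proves Theorem 1. ∎

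## 6 Conclusions

When parties share risk, unlimited renegotiation does not select an efficient outcome. It imposes a simple constraint instead: the principal must do at least as well as by standing still or by fully insuring both types. This holds for any finite number of outcomes and any smooth, strictly risk-averse utility.

Some questions remain open. We identify the principal's worst equilibrium, but not her best, which may involve prolonged negotiation. Our equilibria depend on history, and we do not study what stationarity or belief refinements would select. Finally, the proof of Proposition 1 works for any finite number of types, but our constructions use two.

## A Proof of Lemma 1

**Part 1.** Fix a menu and a belief $\mu$, and let $\sigma_\theta(j)$ denote choice probabilities. A response is a fixed point of the correspondence that maps $(\sigma,(\mu^j),(w^j))$ to the product of three sets:

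- the choice probabilities that are optimal given $(w^j)$;
- the posteriors $\tilde\mu^j\in[0,1]$ with $\tilde\mu^j[(1-\mu)\sigma_L(j)+\mu\sigma_H(j)]=\mu\sigma_H(j)$;
- the triples in $W(x^j,\mu^j)$.

This correspondence has a closed graph and nonempty convex values in a compact convex set. Kakutani's theorem therefore gives a response.

For a fixed number of items, the set of all (menu, belief, response) combinations is compact. So the highest cost is attained, and it is upper semicontinuous in $(x^0,\mu)$. As an infimum of such functions, $F_W$ is upper semicontinuous.

Next, five items suffice to generate the triple of any response. Let $k^j$ be the cost conditional on item $j$. The pair $(\mu,K)$ is an average of the pairs $(\mu^j,k^j)$ over the chosen items. By Carathéodory's theorem, it is an average of at most three of them, with weights $q_j$. Keep these items, item $0$, and a best item for any type that has probability zero, with their posteriors and continuations unchanged. If $\mu>0$, let $H$ choose $j$ with probability $q_j\mu^j/\mu$. If $\mu<1$, let $L$ choose $j$ with probability $q_j(1-\mu^j)/(1-\mu)$. These types choose only items that they chose before, so we obtain a response with the same triple.

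It follows that the set of pairs (state, triple of a response) is compact. It remains compact after imposing $K\le F_W(s)$, by upper semicontinuity. Taking menus whose highest costs tend to $F_W(s)$ shows that it contains a triple with cost $F_W(s)$. Finally, taking convex hulls in $\mathbb R^3$ preserves compactness of the graph.

**Part 2.** If $W'\subset W$, then $F_{W'}\le F_W$, and so $\mathcal B(W')\subset\mathcal B(W)$. Since $W_1\subset W_0$, the sequence decreases. Its intersection $W^*$ is a payoff correspondence.

For each menu, the compact sets of $W_k$-responses decrease to the set of $W^*$-responses. The highest costs therefore converge, and $F_{W_k}\downarrow F$. Likewise, the compact sets of responses that use at most five items and cost at most $F_{W_k}(s)$ decrease to the corresponding set for $W^*$. Convex hulls commute with decreasing intersections of compact subsets of $\mathbb R^3$. Hence $W^*=\mathcal B(W^*)$.

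**Part 3.** Write a triple in $W^*(s)$ as a finite lottery over $W^*$-responses that cost at most $F(s)$, and let the public signal select one. The principal offers the corresponding menu, and the agent plays that response. After any other menu, he plays a $W^*$-response of highest cost, which costs at least $F(s)$. Each continuation triple is delivered in the same way. The sets involved are compact and have Borel graphs, so the selections can be taken Borel.

Beliefs respect Bayes' rule, and nobody gains from a one-shot deviation. Payoffs are bounded and each round is the last with probability $\eta$. So the promised triples are the actual ones, and the assessment is a PBE.

Now suppose $c(x,\mu)\le F(x,\mu)$. The triple $(u_L(x),u_H(x),c(x,\mu))$ lies in $W_0$. It is generated by the one-item menu, with itself as the continuation. Since $F\le F_{W_k}$, it lies in every $W_k$. Using this response along the path gives a PBE in which $x$ is never replaced.

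**Part 4.** The stated triples lie in $W_0$. Suppose they lie in $W_k$ at every contract. Let the principal offer the flat contract at $u_\theta(x)$, keep her belief unchanged after both items, and continue with the stated triples. Type $\theta$ is willing to take the flat contract, and the other type's best item gives him $\bar u(x)$. The cost is $h(u_\theta(x))$, which is at most $F_{W_k}$ by (1). So the triple lies in $W_{k+1}$. ∎

## B Proofs for Section 4

**Proof of Lemma 2.** Let $\ell_i=p_{Hi}/p_{Li}$, which is not constant in $i$. The program is strictly convex, and its first-order conditions are
$$h'(y_i)(1+z\ell_i)=\lambda.$$
By the implicit function theorem, $y$ is continuously differentiable. By the envelope theorem, $P_a=\lambda>0$ and $P_z=c_H(y)$.

Let $\tau_i=h'(y_i)/h''(y_i)$ and $g_i=\ell_i/(1+z\ell_i)$. Let $\bar g$ be the average of $g$ under weights proportional to $p_{Li}\tau_i$. Differentiating the first-order conditions and the constraint gives $\partial y_i/\partial z=-\tau_i(g_i-\bar g)$. Therefore
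$$b_z=-\sum_ip_{Li}\tau_i\ell_i(g_i-\bar g)<0,\qquad P_{zz}=-\lambda\sum_ip_{Li}\tau_i(g_i-\bar g)^2<0.$$
The first inequality holds because $g_i$ is strictly increasing in $\ell_i$. Continuity and compactness give the uniform bounds. The contract $y(a,z)$ is flat exactly when $z=0$, so Jensen's inequality gives the last claim in part 2.

For part 3, expand $C(\cdot,z)$ around $y(a,z)$. The gradient is proportional to $p_L$, so the linear term vanishes when $u_L(x)=a$. The Hessian is bounded below on $[\underline x,\bar x]^n$, and $|u_H(x)-b(a,z)|\le\|x-y(a,z)\|$. Reduce $m$ if necessary. ∎

**Proof of Lemma 3.** The continuous function $\zeta\mapsto h(b(a,\zeta))-S(\zeta,z)$ is positive at $0$ and negative at $z$, by Lemma 2. Let $\zeta^*$ be its smallest zero. For $\zeta\le\zeta^*$,
$$S(\zeta,z)\le h(b(a,\zeta))\le S(\zeta,\zeta).$$
Since $S(\zeta,\cdot)$ is continuous and strictly decreasing, there is a unique $Z(\zeta)\in[\zeta,z]$ with $S(\zeta,Z(\zeta))=h(b(a,\zeta))$. Clearly $Z(0)=0$ and $Z(\zeta^*)=z$. By (2), the split breaks even at $Z(\zeta)$. Finally, $P_{zz}\le-m$ implies $S(\zeta,Z)-P_z(a,Z)\ge\frac m2(Z-\zeta)$, which is (3). ∎

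**Proof of Lemma 4.** *Part 1.* Let $z^*$ be the maximizer in the definition of $R(\alpha,\beta)$. It is positive because $h(\beta)<P_z(\alpha,0)$. So $P_z(\alpha,z^*)\ge h(\beta)$, with equality if $z^*<z_0$. Since
$$h(b(\alpha,z^*))<P_z(\alpha,z^*)<h(b(\alpha,0)),$$
there is $\zeta\in(0,z^*)$ with $h(b(\alpha,\zeta))=P_z(\alpha,z^*)$. Then $b(\alpha,\zeta)\ge\beta$. By strict concavity,
$$\Gamma(\alpha,\zeta,z_0)=P(\alpha,\zeta)+(z_0-\zeta)P_z(\alpha,z^*)<P(\alpha,z^*)+(z_0-z^*)P_z(\alpha,z^*)=R(\alpha,\beta).$$

*Part 2.* Let $Q$ be the compact set on which $R\le T$, and take $(\alpha,\beta)\in Q$. By (4), $\beta<\alpha$. By (S2), $P(\bar a,z_0)>T$, and since $R(\alpha,\beta)\ge P(\alpha,z_0)$ we get $\alpha<\bar a$.

Start from the split in part 1. Lower $\zeta$ slightly, and then raise $\alpha$ slightly to some $a'$. The resulting split gives both types strictly more than $(\alpha,\beta)$ and still costs less than $T$. Now lower $\zeta$ toward $0$. Type $H$'s utility rises, and the cost tends to $(1+z_0)h(a')>T$. At some point the cost equals $T$.

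So each point of $Q$ is strictly dominated by a split with cost $T$. Let $O_j$ be the set of points that some such split dominates by more than $1/j$ in both coordinates. These sets are open, increase with $j$, and cover $Q$, so one of them contains $Q$. Its complement is compact, and there $R\ge T+\kappa'$ for some $\kappa'>0$. Take $\kappa=\min\{1/j,\kappa'\}$. ∎

## C Proof of Proposition 3

Write $z=z_0$. The notation $O(\eta)$ denotes a term bounded by $\eta$ times a constant that is independent of $\eta$, the contract and the menu.

**Case 1: $\beta\ge\alpha$.** By (1) and (4), every response costs at least $R(\alpha,\beta)$.

**Case 2: $\beta_0<\beta<\alpha$.** Let $\beta'=(\beta-\eta\beta_0)/(1-\eta)$, so that $\beta<\beta'\le\beta+O(\eta)$.

If $\beta'\ge\alpha$, then $\alpha-\beta=O(\eta)$. By (1) and (4), every response costs at least $R(\alpha,\beta)-O(\eta)$.

If $\beta'<\alpha$ and $h(\beta')\le P_z(\alpha,z)$, then $R(\alpha,\beta)=P(\alpha,z)$, and Proposition 2 applies.

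Otherwise, there is $z'\in(0,z)$ with $P_z(\alpha,z')=h(\beta')$. We find two triples in $W^*(x^L,z')$. Each gives $L$ utility $\alpha$ and costs at least $P(\alpha,z')-O(\eta)$.

*The first gives $H$ more than $\beta'$.* It is the split that breaks even at $z'$, given by Lemma 3. By (3), it gives $H$ more than $\beta'$, so it is acceptable at $x^L$. By Proposition 2, its triple lies in $W^*(x^L,z')$.

*The second gives $H$ less than $\beta'$.* Let $b^\circ=\max\{\beta_0,b(\alpha,z')\}$. By Lemma 2.2, $b^\circ<\beta'$, and $b^\circ=b(\alpha,\zeta^\circ)$ for some $\zeta^\circ\in(0,z']$. The $(\alpha,\zeta^\circ)$-split is acceptable at $x^L$. It costs at most $P(\alpha,z')$ by (2), because $h(b^\circ)<P_z(\alpha,z')\le S(\zeta^\circ,z')$. So its triple lies in $W^*(x^L,z')$.

Now postpone this split by rounds in which no offer is made. Each such round replaces the current triple $w$ by
$$\eta\,\big(\alpha,\beta_0,C(x^L,z')\big)+(1-\eta)w.$$
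The new triple stays in $W^*=\mathcal B(W^*)$ as long as its cost is at most $P(\alpha,z')\le F(x^L,z')$. Type $H$'s utility stays in $[\beta_0,b^\circ]$. The cost moves monotonically toward $C(x^L,z')\ge P(\alpha,z')$ in steps of size $O(\eta)$. Some finite postponement therefore gives a cost in $[P(\alpha,z')-O(\eta),\,P(\alpha,z')]$.

Since $W^*$ has convex values, a mixture of the two triples gives $H$ exactly $\beta'$. Use it as the continuation in a screening response. Then $V=\beta$, so (6) holds. By (7), the cost is at least
$$P(\alpha,z')+(z-z')h(\beta')-O(\eta)=R(\alpha,\beta')-O(\eta)\ge R(\alpha,\beta)-O(\eta).$$

Let $A'>0$ be a constant that bounds the errors in Cases 1 and 2.

**Case 3: $\beta_0=\beta<\alpha$.** Define the finite number
$$E=\sup_{x:\,u_L(x)\ge a_0}\big[R(u_L(x),u_H(x))-F(x,z)\big].$$
Pool on $x^L$, with a continuation that costs $F(x^L,z)$. By (5), this response costs at least $R(\alpha,\beta)-(1-\eta)E$.

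In all three cases, then, the menu has a response that costs at least $R(\alpha,\beta)-\max\{A'\eta,(1-\eta)E\}$. Every menu at $x$ has $R(\alpha,\beta)\ge R(u_L(x),u_H(x))$. Hence $E\le\max\{A'\eta,(1-\eta)E\}$, which forces $E\le A'\eta$. ∎

## D Proofs of the corollaries

**Corollary 1.** The first claim follows from Proposition 4 with $T=C(x_0,z_0)$ and Lemma 1.3. The second follows from Proposition 1. ∎

**Corollary 2.** *Part 1.* We use the normalization of Section 4. Lemma 4.1, together with (4) and (5), gives an acceptable $(a_0,\zeta_0)$-split with cost $K_0<\Phi$. Lowering $\zeta$ from $\zeta_0$ keeps the split acceptable. It yields every cost $T\in[K_0,\Phi)$ at some $\zeta>0$, and $\Lambda>0$ there because $y(a_0,\zeta)$ is not flat. By Propositions 2 and 4, this split's triple lies in $W^*$ for all small $\eta$.

*Part 2.* Suppose $h(\bar u(x))\le c(x,\mu)$, so that $\Phi=(1+z_0)h(a_0)$. Every $(a_0,\zeta)$-split with $\zeta>0$ costs strictly less than $\Phi$. As $T\uparrow\Phi$, the splits in part 1 therefore have $\zeta\to0$ and $\Lambda\to0$. A diagonal sequence gives the claim.

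Conversely, suppose $\Lambda\to0$ along a sequence of PBE. Since $h''$ is bounded away from zero, type $L$'s final contract $\tilde x$ satisfies $\mathbb E\sum_ip_{Li}(\tilde x_i-U_L)^2\to0$. Type $H$ can imitate $L$, and $p_L$ has full support, so $U_H\ge U_L-o(1)$. As $U_L\ge\bar u(x)$, the unnormalized cost is at least $h(\bar u(x))-o(1)$. By Proposition 1, it is at most $c(x,\mu)$. ∎

**Corollary 3.** The first-order conditions for $x_d$ are $h'(x_i)=\lambda+\nu(1-\ell_i)$, with both constraints binding. By the implicit function theorem, they have a continuously differentiable solution near $d=0$, where $x_d$ is flat and $\nu=0$. Differentiating gives
$$\nu'(0)=h''(a)/\chi^2,\qquad \chi^2=\sum_ip_{Li}(\ell_i-1)^2.$$
So $\nu>0$ for small $d>0$, this solution is the optimum, and $\gamma'(d)=\nu(d)$. Thus, as $d\to0$,
$$\gamma'(d)\sim\frac{h''(a)\,d}{\chi^2},\qquad \gamma(d)-h(a)\sim\frac{h''(a)\,d^2}{2\chi^2},\qquad c_H(x_d)=h(a-d)+O(d^2).\tag{8}$$

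For the lower bound, take a PBE at odds $z$ with utilities $(a,a-d)$. The mean of type $L$'s final contract gives him $a$. It gives $H$ at most $a-d$, since $H$ can imitate $L$. By Jensen's inequality, the normalized cost is at least $\gamma(d)+zh(a-d)$. The initial contract has $\bar u(x)\le a$, so Proposition 1 bounds this cost by $(1+z)h(a)$. Rearranging gives the lower bound.

For the upper bound, note that the bounds are slack at $(x_d,z)$ for all positive $z$ below a constant that does not depend on $d$. Indeed, for small $z$ the solutions of (POOL) are close to flat contracts in the interior of $[\underline x,\bar x]^n$, and $a<\bar a$. By (8), the stated upper bound is below this constant when $d$ is small. For $z$ slightly above the upper bound, $C(x_d,z)<(1+z)h(a)$. Corollary 1 then gives, for all small $\eta$, a PBE in which $x_d$ is never replaced.

By (8), both bounds are asymptotic to $h''(a)d/(2\chi^2h'(a))$, whereas $z_1(d)\sim h''(a)d/(\chi^2h'(a))$. ∎
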